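\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\lr}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}

\title{Tori and the D(2) problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Edwards' theorem that
$C_n\times C_\infty$ has the D(2) property for every $n$, by building the
required 2--complex outwards from a well chosen torus.
\end{abstract}

\maketitle

\section{Introduction}

Wall \cite{Wall1} showed that cohomology with local coefficients detects
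whether a finite complex can be compressed to a given dimension, provided that
this dimension is at least three. In dimension two the question depends on the
fundamental group $\Gamma$, and it has both an algebraic and a geometric form.

An \emph{algebraic 2--complex} over $\Gamma$ is an exact sequence
\[
0\lr M\lr F_2\lr F_1\lr F_0\lr \Z\lr 0
\]
of $\Z[\Gamma]$ modules in which the $F_i$ are free of finite rank. It is
\emph{geometrically realised} if $F_*$ is chain homotopy equivalent to the
cellular chain complex of the universal cover of the Cayley complex (that is,
the presentation 2--complex) of a finite presentation of $\Gamma$.

A \emph{D(2) complex} is a finite connected CW complex $X$ of dimension at most
three such that $H_3(\wt X)=0$ and $H^3(X;B)=0$ for every
$\Z[\pi_1(X)]$ module $B$. The group $\Gamma$ has the \emph{D(2) property} if
each D(2) complex with fundamental group $\Gamma$ is homotopy equivalent to a
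finite 2--complex. By work of Johnson \cite{Johnson} and Mannan \cite{Mannan},
this happens exactly when all algebraic 2--complexes over $\Gamma$ are
geometrically realised. We give a new proof of the following results of Edwards
\cite{Edwards}.

\begin{thmA}
For every $n\geq 1$, the group $C_n\times C_\infty$ has the D(2) property.
\end{thmA}

\begin{corB}
Every algebraic 2--complex over $C_n\times C_\infty$ is geometrically
realised, up to congruence as well as up to chain homotopy equivalence.
\end{corB}

The proof in \cite{Edwards} goes through the realisation problem. It classifies
a family of generalised Swan modules by matrices over $(\Z/n)[C_\infty]$, and
combines this with a Milnor square and the work of Bass and Murthy \cite{BM} to
prove cancellation in the stable class of $\pi_2$. It then computes the ring of
$k$--invariants and realises each unit. See also \cite{Thesis}, and
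\cite{Syzygies} for later work on these modules. We know of no earlier proof
along different lines.

Here we use neither the stable class of $\pi_2$ nor $k$--invariants. For
$n\geq2$ we map a torus $T$ into the D(2) complex $X$, surjectively on
fundamental groups, and ask whether $X$ can be obtained from $T$ by attaching
2--cells. The obstruction is the module $H^3(X,T;\Z[\Gamma])$. The point of the
paper is that $\Gamma$ acts trivially on this module, so that it vanishes as
soon as $T$ represents a primitive element of the ordinary homology group
$H_2(X)$. Hopf's exact sequence provides such a torus. Attaching cells along a
basis of a relative homology module is Wall's technique \cite{Wall1}, and the
freedom to change the generator of $C_n$ is also exploited in \cite{Edwards}.

Beyond textbook topology we need one fact, which is also an input to
\cite{Edwards}: stably free $\Z[C_n\times C_\infty]$ modules are free
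\cite{BM}. The appendix proves this directly from Euclid's algorithm.

Other groups with the D(2) property include the free groups \cite{Johnson} and
the finite subgroups of $SO(3)$ \cite{Hambleton}. A group without it has
recently been announced in \cite{OpenAI}; see \cite{BBMN,Ivanov} for further
examples. None of these results is used below.

\section{Preliminaries}

From now on $\Gamma=C_n\times C_\infty$, the element $t$ generates $C_\infty$,
and $\La=\Z[\Gamma]$, a commutative noetherian ring. Homology has integer
coefficients. We identify $\pi_2(X)$ with $H_2(\wt X)$, and write $mS^2$ for a
wedge of $m$ two-spheres. The following is proved in the appendix.

\begin{prop}[Bass--Murthy]\label{free}
Every finitely generated stably free $\La$ module is free.
\end{prop}

For a subcomplex $Y\subseteq X$, let $\wh Y$ denote its preimage in $\wt X$.
The next lemma is a standard argument, as in \cite{Wall1}.

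\begin{lem}\label{wall}
Let $X$ be a finite connected complex of dimension at most three with
$\pi_1(X)=\Gamma$, and let $Y$ be a connected subcomplex such that
$\pi_1(Y)\to\Gamma$ is onto. If $H^3(X,Y;\La)=0$, then $H_i(\wt X,\wh Y)$ is
zero for $i\neq2$ and is a finitely generated free $\La$ module for $i=2$.
\end{lem}

\begin{proof}
The cellular chains $D_3\to D_2\to D_1\to D_0$ of $(\wt X,\wh Y)$ are free
$\La$ modules of finite rank. As $\wh Y$ is connected and $\wt X$ is simply
connected, $H_0(D)=H_1(D)=0$. Thus the cycles $Z_2\subseteq D_2$ fit into an
exact sequence $0\to Z_2\to D_2\to D_1\to D_0\to0$, and so are stably free. By
hypothesis the dual of $\partial_3\colon D_3\to D_2$ is onto, hence split, so
$\partial_3$ is a split injection. Therefore $H_3(D)=0$ and
$Z_2\cong D_3\oplus H_2(D)$. So $H_2(D)$ is finitely generated and stably
free, and Proposition~\ref{free} applies.
\end{proof}

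\section{Tori in D(2) complexes over $C_n\times C_\infty$}

In this section $n\geq2$ and $X$ is a D(2) complex with $\pi_1(X)=\Gamma$. Let
$T$ be the torus with its usual cell structure, having one 0--cell, two
1--cells $a$, $b$ and one 2--cell.

\begin{prop}\label{torus}
There are a generator $x$ of $C_n$ and a map $f\colon T\to X$, taking $a$ to
$x$ and $b$ to $t$ on fundamental groups, such that
$f^*\colon H^2(X;\Z)\to H^2(T;\Z)$ is onto.
\end{prop}

\begin{proof}
Since $H^3(X;\Z)=0$, the universal coefficient theorem shows that $H_2(X)$ is
free abelian. Consider Hopf's exact sequence \cite[II.5]{Brown}
\[
\pi_2(X)\lr H_2(X)\stackrel{c}{\lr} H_2(\Gamma)\lr 0 .
\]
By the K\"unneth formula, the cross product $x\mapsto x\times t$ is an
isomorphism from $C_n=H_1(C_n)$ to $H_2(\Gamma)$. So $\Ker(c)$ has non-trivial
cyclic quotient in $H_2(X)$. By the elementary divisor theorem, $H_2(X)$ has a
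basis of which all members but one, say $h$, lie in $\Ker(c)$. Then
$c(h)=x\times t$ for some generator $x$ of $C_n$.

As $x$ and $t$ commute, there is a map $f\colon T\to X$ taking $a$ to $x$ and
$b$ to $t$, and it satisfies $c(f_*[T])=x\times t$. Hence $h-f_*[T]$ is
represented by a sphere. Adding this sphere to the 2--cell of $T$, we arrange
that $f_*[T]=h$. Because $h$ belongs to a basis, some class in $H^2(X;\Z)$
takes the value $1$ on $h$, and this class pulls back to a generator of
$H^2(T;\Z)$.
\end{proof}

Make $f$ cellular and replace $X$ by the mapping cylinder of $f$. This is again
a D(2) complex, of the same homotopy type, and it contains $T$ as a subcomplex.

\begin{prop}\label{key}
$H^3(X,T;\La)=0$.
\end{prop}

\begin{proof}
Write $Q=H^3(X,T;\La)$. Since $H^3(X;\La)=0$, the exact sequence of the pair
shows that $Q$ is a quotient of $H^2(T;\La)$. The 2--cell of $\wh T$ has
boundary $(1-t)a+(x-1)b$, so
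\[
H^2(T;\La)\cong\La/(1-t,\,x-1)=\Z .
\]
Thus $\Gamma$ acts trivially on $Q$, that is, $Q=Q\otimes_\La\Z$. There are no
cells above dimension three, so $Q$ is the cokernel of
$\Hom_\La(D_2,\La)\to\Hom_\La(D_3,\La)$, where $D_*=C_*(\wt X,\wh T)$.
Tensoring with $\Z$ preserves cokernels, whence
\[
Q=Q\otimes_\La\Z\cong H^3(X,T;\Z).
\]
The last group vanishes, because $H^2(X;\Z)\to H^2(T;\Z)$ is onto and
$H^3(X;\Z)=0$.
\end{proof}

\section{The D(2) problem for $C_n\times C_\infty$}

Let $K=T\cup_{a^n}e^2$ be the Cayley complex of
$\langle a,b\mid aba^{-1}b^{-1},\,a^n\rangle$. Theorem~A is contained in the
following statement.

\begin{thm}\label{main}
Let $X$ be a D(2) complex with fundamental group $C_n\times C_\infty$. Then, for
some $m\geq0$, it is homotopy equivalent to $K\vee mS^2$ if $n\geq2$, and to
$S^1\vee mS^2$ if $n=1$.
\end{thm}

\begin{proof}
Suppose that $n\geq2$, and take $T\subseteq X$ as in Section~3. By
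Proposition~\ref{key} and Lemma~\ref{wall}, the homology of $(\wt X,\wh T)$
consists of a finitely generated free module $P$ in degree two. The kernel of
$\pi_1(T)\to\Gamma$ is generated by $a^n$. So $\wh T$ is an open annulus on
which $\Gamma$ acts by translations, and the homology sequence of the pair is
\[
0\lr\pi_2(X)\lr P\stackrel{\partial}{\lr}H_1(\wh T)=\Z\lr0,
\]
where $\Z$ is the trivial module, generated by the lift of $a^n$. The map
$\partial$ sends a basis of $P$ to integers with greatest common divisor one.
After an integral change of basis we therefore have a basis $p_0,\dots,p_m$ of
$P$ with $\partial p_0=1$ and $p_1,\dots,p_m\in\pi_2(X)$.

Extend the inclusion of $T$ to a map $g\colon W=K\vee mS^2\to X$ as follows.
Map the spheres by $p_1,\dots,p_m$, and map the cell $e^2$ by a null-homotopy
of $a^n$. The lift of this null-homotopy represents an element of $P$ with
boundary $1$, which differs from $p_0$ by an element of $\pi_2(X)$. After adding
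a sphere to it, we may assume that it represents $p_0$.

By construction $g$ is an isomorphism on fundamental groups. The homology of
$(\wt W,\wh T)$ is concentrated in degree two, where it is free on the $m+1$
cells outside $T$, and $g$ sends these to $p_0,\dots,p_m$. So
$H_*(\wt W,\wh T)\to H_*(\wt X,\wh T)$ is an isomorphism. By the five lemma, so
is $H_*(\wt W)\to H_*(\wt X)$, and $g$ is a homotopy equivalence by Whitehead's
theorem.

If $n=1$, use a mapping cylinder to make a circle $Y$ representing $t$ a
subcomplex of $X$. Then $H^3(X,Y;\La)\cong H^3(X;\La)=0$ and $\wh Y$ is
contractible. By Lemma~\ref{wall}, the reduced homology of $\wt X$ consists of
the finitely generated free module $\pi_2(X)$ in degree two. A basis of this
module gives a homotopy equivalence $Y\vee mS^2\to X$.
\end{proof}

The passage to algebraic complexes is standard, and goes back to Wall
\cite{Wall2}; see also \cite[Section~2]{Hambleton}. We include it for
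completeness.

\begin{proof}[Proof of Corollary B]
Let $0\to M\to F_*\to\Z\to0$ be an algebraic 2--complex. Choose a finite
connected 2--complex $Y$ with fundamental group $\Gamma$ and a chain map
$\varphi\colon C_*(\wt Y)\to F_*$ inducing the identity on $\Z$. Since $\La$ is
noetherian, we may wedge finitely many spheres onto $Y$ and send them to
generators of $M$, so that $\varphi$ maps $\pi_2(Y)$ onto $M$. The cone of
$\varphi$ is a complex of finitely generated free modules in degrees $0$ to
$3$, whose only homology is $L=\Ker(\pi_2(Y)\to M)$ in degree three. Hence $L$
is stably free, and so free.

Form $X$ by attaching 3--cells to $Y$ along a basis of $L$. Extended by zero,
$\varphi$ becomes a homology isomorphism $C_*(\wt X)\to F_*$, and thus a chain
homotopy equivalence. In particular $X$ is a D(2) complex. By
Theorem~\ref{main} there is a homotopy equivalence $g\colon W\to X$ with $W$ a
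Cayley complex, the spheres corresponding to trivial relators. Identify
$\pi_1(W)$ with $\Gamma$ by means of $g$. Then
$\varphi g_*\colon C_*(\wt W)\to F_*$ is a chain homotopy equivalence over
$\La$ inducing the identity on $\Z$. It restricts to an isomorphism
$\pi_2(W)\cong M$, and under this identification it is a congruence of
extensions.
\end{proof}

\section{Appendix}

We prove Proposition~\ref{free}. The device of removing one prime at a time is
Seshadri's \cite{Seshadri}, and reduction modulo nilpotents is used in a
similar way in \cite[Section~3]{Edwards}. An \emph{operation} adds a multiple
of one row, or column, to another. Operations preserve determinants and lift
from quotient rings. Over a finite product of rings they can be performed in
one factor at a time.

Let $q\geq2$ be an integer. The finite ring $(\Z/q)[C_n]$ is a product of
fields modulo a nilpotent ideal. Hence, modulo a nilpotent ideal, $\La/q\La$ is
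a finite product of Euclidean domains $k[t,t^{-1}]$. If $q$ is a prime not
dividing $n$, the nilpotent ideal is zero. Euclid's algorithm now gives:
\begin{itemize}
\item[$(*)$] Column operations over $\La$ make any unimodular row of length
$r\geq2$ congruent to $(1,0,\dots,0)$ modulo $q$.
\end{itemize}
Indeed, the algorithm makes the first entry a unit modulo the nilpotent ideal,
and so a unit modulo $q$. We use it to make the second entry $1$, use that to
make the first entry $1$, and then clear the rest.

\begin{proof}[Proof of Proposition~\ref{free}]
It is enough to show that each unimodular row $v=(v_1,\dots,v_r)$ with $r\geq2$
is the first row of an invertible matrix. For then $P\oplus\La\cong\La^r$
implies $P\cong\La^{r-1}$ (trivially so if $r=1$), and free summands can be
cancelled one by one. We are free to alter $v$ by column operations.

\smallskip
\emph{Step 1. We may assume that $v$ is the first row of a matrix $U$ whose
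determinant is a positive integer $d$ prime to $n$.}

By $(*)$ assume that $v_1\equiv1$ modulo $2n$. Then $v_1$ is not a zero
divisor, since $v_1z=0$ gives $z=(1-v_1)^jz\in(2n)^j\La$ for all $j$. As
$\Q[\Gamma]$ is a finite product of rings $k[t,t^{-1}]$ with $k$ a number field,
$A=\Q[\Gamma]/(v_1)$ is finite dimensional over $\Q$, and so has finitely many
maximal ideals. Choose $s$ in the ideal $(v_3,\dots,v_r)$ with
$(v_1,v_2,s)=\La$. No maximal ideal of $A$ contains both $v_2$ and $s$, so each
contains $v_2+js$ for at most one integer $j$. Replacing $v_2$ by a suitable
$v_2+js$, we make $v_2$ a unit of $A$.

The ideal $(v_1,v_2)$ of $\La$ now contains a positive integer; let $d$ be the
least one. Since $n$ is invertible in $\La/(v_1,v_2)$, the integer $d$ is prime
to $n$. Write $d=u_1v_1+u_2v_2$, and let $U$ be the $r\times r$ identity matrix
with its first two rows replaced by $v$ and $(-u_2,u_1,0,\dots,0)$. Then
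$\det U=d$.

\smallskip
\emph{Step 2. If a prime $p$ divides $d$, then $d$ may be replaced by $d/p$.}

By $(*)$, column operations on $U$ arrange that
\[
U\equiv\begin{pmatrix}1&0\\ *&U'\end{pmatrix}\pmod p ,
\]
so that $\det U'=0$ in $\La/p\La$. As $p$ does not divide $n$, this ring is a
product of Euclidean domains. Over each factor, row operations put the singular
matrix $U'$ into echelon form, with last row zero. Lift these operations to the
last $r-1$ rows of $U$, and then subtract a multiple of the first row from the
last. The first row is unchanged, and the last row is now divisible by $p$.
Dividing it by $p$ gives a matrix of determinant $d/p$.

\smallskip
Repeating Step 2, we reach a matrix of determinant one with first row $v$.
\end{proof}

\end{document}
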